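\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\PS}[1]{$(\mathrm{PS})_{#1}$}
\newcommand{\R}{\mathbb R}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{\bf A short existence proof for critical elliptic problems with singular Trudinger-Moser nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the three existence theorems of Fu and Perera for planar elliptic problems with singular critical exponential nonlinearities, under weaker hypotheses. We bound the primitive of the nonlinearity from below by a parabola. This reduces the estimate of the minimax level, in both the mountain pass and the linking case, to checking the sign of a quadratic form.
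\end{abstract}

\section{Introduction}

This paper gives a simple proof of the existence of nontrivial solutions to the problem
\begin{equation} \label{1.1}
\left\{\begin{aligned}
- \Delta u & = h(u)\, \frac{e^{\alpha u^2}}{|x|^\gamma} && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial \Omega.
\end{aligned}\right.
\end{equation}
Throughout, $\Omega \subset \R^2$ is a bounded domain with $0 \in \Omega$, $\alpha > 0$, $0 \le \gamma < 2$, and $h : \R \to \R$ is bounded and continuous, with
\begin{equation} \label{1.2}
\beta := \liminf_{|t| \to \infty}\, th(t) \in (0,\infty].
\end{equation}
Solutions are understood in the weak sense in $H^1_0(\Omega)$. The growth of the right-hand side is critical for the inequality of Trudinger \cite{T} and Moser \cite{M} and for its singular version, due to Adimurthi and Sandeep \cite{AS}.

For $\gamma = 0$, the basic existence results are those of Adimurthi \cite{A} and de Figueiredo et al.\ \cite{FMR}, which impose sign conditions on $h$. Fu and Perera \cite{FP} removed these conditions and treated all $0 \le \gamma < 2$ (see also Ho and Perera \cite{HP} for the $N$-Laplacian). We reprove the three theorems of \cite{FP}, with the same numbering and with smaller lower bounds for $\beta$. That paper also assumes that $\Omega$ is Lipschitz, $h(t) \to 0$ as $|t| \to \infty$, $\beta < \infty$, and $\alpha/4 \pi + \gamma/2 \le 1$, none of which will be needed.

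Denote by $0 < \lambda_1 \le \lambda_2 \le \cdots$ the eigenvalues, counted with multiplicity, of
\begin{equation} \label{1.3}
- \Delta u = \lambda\, \frac{u}{|x|^\gamma}, \quad u \in H^1_0(\Omega),
\end{equation}
and put
\[
g(t) = h(t)\, e^{\alpha t^2}, \qquad G(t) = \int_0^t g(s)\, ds, \qquad d = \operatorname{dist}(0,\partial \Omega), \qquad \kappa = \frac{(2 - \gamma)^2}{2d^{2 - \gamma}}.
\]

\begin{theorem} \label{Theorem 1.1}
Suppose that $G(t) \ge 0$ for $t \ge 0$, and that there are $\sigma_1, \delta > 0$ with
\begin{equation} \label{1.4}
G(t) \le \half\, (\lambda_1 - \sigma_1)\, t^2 \quad \text{for } |t| \le \delta.
\end{equation}
If $\beta > 2 \kappa/(e \alpha)$, then \eqref{1.1} admits a nontrivial solution.
\end{theorem}

Since $2 < e$, this contains \cite[Theorem 1.1]{FP}, where $\beta > \kappa/\alpha$. It is the case $\sigma_0 = 0$ of the next result.

\begin{theorem} \label{Theorem 1.2}
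Suppose that \eqref{1.4} holds for some $\sigma_1, \delta > 0$, and that there is a $\sigma_0 \ge 0$ with
\begin{gather}
\label{1.5} G(t) \ge - \half\, \sigma_0\, t^2 \quad \text{for } t \ge 0,\\[5pt]
\label{1.6} \beta > \frac{2 \kappa}{\alpha}\, e^{\sigma_0/\kappa - 1}.
\end{gather}
Then \eqref{1.1} admits a nontrivial solution.
\end{theorem}

\begin{remark}
The lower bound for $\beta$ in \cite[Theorem 1.2]{FP} is $(2 \kappa/\alpha)\, e^{\sigma_0/\kappa}/\max \set{3 - e^{\sigma_0/\kappa},1}$. The maximum here is at most $2$, so that hypothesis implies \eqref{1.6}.
\end{remark}

The third theorem concerns the higher eigenvalues.

\begin{theorem} \label{Theorem 1.3}
For each $k \ge 2$ there is a constant $c_0 > 0$, determined by $\Omega$, $\gamma$, and $k$, with the following property. If
\begin{gather}
\label{1.7} G(t) \ge \half\, (\lambda_{k-1} + \sigma_0)\, t^2 \quad \text{for } t \in \R,\\[5pt]
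\label{1.8} G(t) \le \half\, (\lambda_k - \sigma_1)\, t^2 \quad \text{for } |t| \le \delta,\\[5pt]
\label{1.9} \beta > \frac{2 \kappa}{\alpha}\, e^{c_0/\sigma_0 - 1}
\end{gather}
for some $\sigma_0, \sigma_1, \delta > 0$, then \eqref{1.1} admits a nontrivial solution.
\end{theorem}

This contains \cite[Theorem 1.3]{FP}, where \eqref{1.9} is assumed without the $-1$ in the exponent.

The main work in such theorems is to show that the minimax level lies below the compactness threshold. In \cite{FP}, following \cite{FMR}, this is done by contradiction. One maximizes the energy along each Moser function, uses the Euler equation to find the limit of the maximizers, and then computes the asymptotics of an exponential integral over an annulus. The linking case needs a second analysis of maximizers. Chen and Tang \cite{CT1,CT2} and Chen et al.\ \cite{CTW} developed a direct method for related problems. They start from the lower bound for $G$ at infinity, divide the ray through a Moser function into several ranges, and estimate the maximum of an auxiliary function asymptotically. For a recent linking estimate with $\beta = \infty$, based on projected Moser functions, see do \'O et al.\ \cite{OAS}.

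We start from the same lower bound for $G$ as the direct method, but replace it by a parabola before inserting any test function. This bounds the energy by the threshold plus a quadratic form (Lemma \ref{Lemma 3.2}). By homogeneity there is then nothing to maximize and no range to divide: Theorems \ref{Theorem 1.1} and \ref{Theorem 1.2} come down to the sign of one number, and Theorem \ref{Theorem 1.3} to that of a $2 \times 2$ determinant. The same bound shows that the energy tends to $- \infty$ on the test set.

This reduction is the contribution of the paper. The variational scheme, the test functions \cite{M}, and the compactness argument \cite{FMR,FP} are known. We do not claim that the constants are optimal, and for $\gamma = 0$ the constant in Theorem \ref{Theorem 1.1} already occurs, under sign conditions, in de Figueiredo et al.\ \cite{FOR} (see also \cite{CTW}). Besides textbook analysis, we quote only the classical Trudinger-Moser inequality and the mountain pass and linking theorems.

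Section \ref{Section 2} contains the variational setting and the compactness argument. The quadratic bound and Theorems \ref{Theorem 1.1} and \ref{Theorem 1.2} are proved in Section \ref{Section 3}, and Theorem \ref{Theorem 1.3} in Section \ref{Section 4}.

\section{Preliminaries} \label{Section 2}

We work with the finite measure $d\mu = |x|^{- \gamma}\, dx$ on $\Omega$. Write $|\cdot|_p$ for the norm of $L^p(\mu)$, and let
\[
\norm{u}^2 = \int_\Omega |\nabla u|^2\, dx, \qquad A = 2 \pi\, (2 - \gamma), \qquad c^\ast = \frac{A}{2 \alpha}.
\]
The Trudinger-Moser inequality \cite{T,M} says that $e^{u^2} \in L^p(dx)$ for all $u \in H^1_0(\Omega)$ and $p < \infty$, and that $\int_\Omega e^{4 \pi u^2} dx$ is bounded on $\set{\norm{u} \le 1}$. By H\"older's inequality, $L^p(dx)$ embeds in $L^1(\mu)$ when $p > 4 \pi/A$. Consequently, for every $p < \infty$ we have $e^{u^2} \in L^p(\mu)$ and the embedding $H^1_0(\Omega) \subset L^p(\mu)$ is compact, and
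\begin{equation} \label{2.1}
\sup_{\norm{u} \le 1}\, \int_\Omega e^{\nu u^2} d\mu < \infty \quad \text{for } 0 < \nu < A.
\end{equation}

The solutions of \eqref{1.1} are the critical points of
\[
E(u) = \half \norm{u}^2 - \int_\Omega G(u)\, d\mu, \quad u \in H^1_0(\Omega).
\]
This functional is $C^1$ for every $\alpha > 0$. Indeed, if $u_j \to u$ in $H^1_0(\Omega)$, then \eqref{2.1} and $u_j^2 \le 2u^2 + 2\, (u_j - u)^2$ show that $g(u_j)$ is bounded in every $L^p(\mu)$ with $p < \infty$, so $g(u_j) \to g(u)$ in $L^2(\mu)$. As usual, $(u_j)$ is called a \PS{c} sequence if $E(u_j) \to c$ and $E'(u_j) \to 0$.

\begin{proposition} \label{Proposition 2.1}
If $E$ has a \PS{c} sequence with $0 < c < c^\ast$, then \eqref{1.1} admits a nontrivial solution.
\end{proposition}

\begin{proof}
As $h$ is bounded, $G(t) = o(e^{\alpha t^2})$ as $|t| \to \infty$. So by \eqref{1.2}, for each $\eps > 0$ there is a $C_\eps$ with
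\begin{equation} \label{2.2}
|g(t)| + |G(t)| \le \eps\, tg(t) + C_\eps \quad \text{for } t \in \R.
\end{equation}
Let $(u_j)$ be the given sequence. Taking $\eps = 1/4$ yields
\[
\norm{u_j}^2 = 4E(u_j) - E'(u_j)\, u_j + \int_\Omega \big(4G(u_j) - u_j\, g(u_j)\big)\, d\mu \le C + o(\norm{u_j}).
\]
Thus $(u_j)$ is bounded, and we may assume that $u_j \to u$ weakly in $H^1_0(\Omega)$, a.e., and in $L^p(\mu)$ for all $p < \infty$. Moreover,
\begin{equation} \label{2.3}
\int_\Omega u_j\, g(u_j)\, d\mu = \norm{u_j}^2 + o(1).
\end{equation}
Since $tg(t)$ is bounded below, $u_j\, g(u_j)$ is therefore bounded in $L^1(\mu)$. By \eqref{2.2}, $g(u_j)$ and $G(u_j)$ are uniformly integrable, so they converge in $L^1(\mu)$ to $g(u)$ and $G(u)$ by Vitali's theorem. Hence $E'(u)$ vanishes on the dense subspace $C^\infty_0(\Omega)$, and $u$ solves \eqref{1.1}.

If $u = 0$, then $\int_\Omega G(u_j)\, d\mu \to 0$, so $\norm{u_j}^2 \to 2c < A/\alpha$. By \eqref{2.1}, $g(u_j)$ is then bounded in $L^q(\mu)$ for some $q > 1$. As $u_j \to 0$ in $L^{q/(q-1)}(\mu)$, the left-hand side of \eqref{2.3} tends to $0$, which is impossible because $c > 0$.
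\end{proof}

The \PS{c} sequences will come from Rabinowitz's linking theorem, in its form without a compactness assumption (see Willem \cite[Theorems 2.9, 2.10, and 2.12]{W}). The case $V = \set{0}$ is the mountain pass theorem of Ambrosetti and Rabinowitz.

\begin{proposition} \label{Proposition 2.2}
Let $H^1_0(\Omega) = V \oplus W$ with $V$ finite dimensional and $W$ closed, let $\omega \in H^1_0(\Omega) \setminus V$, and let $X = \set{v + t \omega : v \in V,\, t \ge 0}$. Suppose that for some $R > \rho > 0$,
\[
\inf_{w \in W,\, \norm{w} = \rho}\, E(w) > 0, \qquad E \le 0 \text{ on } V \cup \set{u \in X : \norm{u} = R}.
\]
Then $E$ has a \PS{c} sequence for some $c$ with $0 < c \le \sup_X E$.
\end{proposition}

\section{Proofs of Theorems \ref{Theorem 1.1} and \ref{Theorem 1.2}} \label{Section 3}

We need a lower and an upper bound for $E$, both of which will be used again in Section \ref{Section 4}. The lower bound is standard.

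\begin{lemma} \label{Lemma 3.1}
Let \eqref{1.8} hold for some $k \ge 1$, and let $W$ be a subspace of $H^1_0(\Omega)$ on which $\norm{w}^2 \ge \lambda_k\, |w|_2^2$. Then $\inf \set{E(w) : w \in W,\, \norm{w} = \rho} > 0$ for small $\rho > 0$.
\end{lemma}

\begin{proof}
We may assume that $\sigma_1 < \lambda_k$. Since $h$ is bounded, $G(t) \le \half\, (\lambda_k - \sigma_1)\, t^2 + C\, |t|^3\, e^{\alpha t^2}$ for all $t$. For $w \in W$ of small norm $\rho$, the Cauchy-Schwarz inequality and \eqref{2.1} now give
\[
E(w) \ge \frac{\sigma_1}{2 \lambda_k}\, \rho^2 - C\, |w|_6^3\, \big|e^{\alpha w^2}\big|_2 \ge \frac{\sigma_1}{2 \lambda_k}\, \rho^2 - C' \rho^3. \qedhere
\]
\end{proof}

For $\ell > 0$ and $n > 1$, consider the Moser function of height $n + \ell$,
\[
\omega(x) = \min \set{n + \ell,\, (2 - \gamma) \log^+ \frac{d}{|x|}} \in H^1_0(\Omega),
\]
and let $B$ be the disk on which $\omega = n + \ell$. The substitution $s = (2 - \gamma) \log\, (d/|x|)$ carries $\mu$ on $\set{|x| < d}$ to the measure $\frac{A}{2 \kappa}\, e^{-s}\, ds$ on $(0,\infty)$, and it carries $|\nabla \omega|^2\, dx$ to $A\, ds$ on $(0,n + \ell)$. Hence
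\begin{equation} \label{3.1}
\norm{\omega}^2 = A\, (n + \ell), \qquad |\omega|_2^2 \le \frac{A}{2 \kappa} \int_0^\infty s^2 e^{-s}\, ds = \frac{A}{\kappa}, \qquad \mu(B) = \frac{A}{2 \kappa}\, e^{- n - \ell}.
\end{equation}

\begin{lemma} \label{Lemma 3.2}
Let $\lambda \in \R$ and $F(t) = G(t) - \lambda t^2/2$, and fix $\ell > 0$ with $(2 \kappa/\alpha)\, e^{\ell - 1} < \beta$. If $n$ is large enough, then every $u \in H^1_0(\Omega)$ with $F(u) \ge 0$ a.e.\ satisfies
\begin{equation} \label{3.2}
E(u) \le c^\ast + \half \left(\norm{u}^2 - \lambda\, |u|_2^2 - \frac{A}{\mu(B)} \int_B \frac{u^2}{n}\, d\mu\right).
\end{equation}
\end{lemma}

\begin{proof}
Fix $b$ with $(2 \kappa/\alpha)\, e^{\ell - 1} < b < \beta$. The derivative of $e^{\alpha t^2}/(2 \alpha t^2)$ is asymptotic to $e^{\alpha t^2}/t$, so \eqref{1.2} and l'H\^opital's rule for lower limits give $F(t) \ge b\, e^{\alpha t^2}/(2 \alpha t^2)$ for large $|t|$. Take $n$ so large that this holds whenever $\alpha t^2 \ge n$, and that $b\, (1 - 1/n) \ge (2 \kappa/\alpha)\, e^{\ell - 1}$. We claim that
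\begin{equation} \label{3.3}
F(t) \ge \frac{c^\ast}{\mu(B)} \left(\frac{\alpha t^2}{n} - 1\right) \quad \text{whenever } F(t) \ge 0.
\end{equation}
Put $y = \alpha t^2/n - 1$. There is nothing to prove unless $y > 0$, and then the inequalities $1 + y \le e^y$ and $e^z \ge ez$ give
\[
F(t) \ge \frac{b\, e^n}{2n}\, \frac{e^{ny}}{1 + y} \ge \frac{b\, e^n}{2n}\, e^{(n-1)\, y} \ge \frac{b\, (n - 1)}{2n}\, e^{n+1}\, y \ge \frac{\kappa}{\alpha}\, e^{n + \ell}\, y = \frac{c^\ast}{\mu(B)}\, y.
\]
Now $F(u) \ge 0$ implies that $E(u) \le \half\, (\norm{u}^2 - \lambda\, |u|_2^2) - \int_B F(u)\, d\mu$. Inserting \eqref{3.3} and using $\alpha c^\ast = A/2$, we obtain \eqref{3.2}.
\end{proof}

We now prove Theorem \ref{Theorem 1.2}, and with it Theorem \ref{Theorem 1.1}. By \eqref{1.6}, Lemma \ref{Lemma 3.2} applies with $\lambda = - \sigma_0$ and some $\ell > \sigma_0/\kappa$. Fix $n$ as in that lemma. For $t \ge 0$ we have $F(t \omega) \ge 0$ by \eqref{1.5}, so \eqref{3.2} and \eqref{3.1} give
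\[
E(t \omega) \le c^\ast + \frac{At^2}{2} \left(n + \ell + \frac{\sigma_0}{\kappa} - \frac{(n + \ell)^2}{n}\right) \le c^\ast - \frac{A}{2} \left(\ell - \frac{\sigma_0}{\kappa}\right) t^2.
\]
Thus $E(t \omega) \to - \infty$ as $t \to \infty$, and $E(t \omega) < c^\ast$ for $t > 0$. Since also $E(0) = 0$, we have $\max_{t \ge 0} E(t \omega) < c^\ast$. By \eqref{1.4}, Lemma \ref{Lemma 3.1} applies with $k = 1$ and $W = H^1_0(\Omega)$. Proposition \ref{Proposition 2.2} with $V = \set{0}$ therefore provides a \PS{c} sequence with $0 < c < c^\ast$, and Proposition \ref{Proposition 2.1} provides the solution. \qed

\section{Proof of Theorem \ref{Theorem 1.3}} \label{Section 4}

Here we evaluate the same quadratic form on a $k$-dimensional space. Since $H^1_0(\Omega)$ embeds compactly in $L^2(\mu)$, the spectral theorem gives an orthonormal basis $(\varphi_i)$ of $L^2(\mu)$ made of eigenfunctions of \eqref{1.3}, with eigenvalues $\lambda_i$. Let $V$ be the span of $\varphi_1, \dots, \varphi_{k-1}$ and let $W$ be its orthogonal complement in $H^1_0(\Omega)$, so that $\norm{w}^2 \ge \lambda_k\, |w|_2^2$ on $W$.

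By H\"older's inequality, $- \Delta \varphi_i = \lambda_i\, |x|^{- \gamma} \varphi_i$ lies in $L^q(dx)$ for some $q > 1$. Its logarithmic potential is then bounded and differs from $\varphi_i$ by a harmonic function, so $\varphi_i$ is locally bounded in $\Omega$. Hence there is an $M = M(\Omega,\gamma,k)$ with
\begin{equation} \label{4.1}
|v(x)| \le M\, |v|_2 \quad \text{for } v \in V,\ |x| \le d/2.
\end{equation}
We prove the theorem with
\[
c_0 = K^2/A, \quad \text{where } K = \lambda_k\, \sqrt{A/\kappa} + AM.
\]

Put $\lambda = \lambda_{k-1} + \sigma_0$. Then $F \ge 0$ on $\R$ by \eqref{1.7}, and $\lambda < \lambda_k$ by \eqref{1.7} and \eqref{1.8}. By \eqref{1.9}, Lemma \ref{Lemma 3.2} applies with some $\ell > c_0/\sigma_0$. Fix $n$ so large that \eqref{3.2} holds and $B \subset \set{|x| \le d/2}$.

\begin{lemma} \label{Lemma 4.1}
We have $E \le 0$ on $V$, and there is an $\eta > 0$ such that
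\begin{equation} \label{4.2}
E(v + t \omega) \le c^\ast - \eta \left(|v|_2^2 + t^2\right) \quad \text{for } v \in V,\ t \ge 0.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q(u) = \norm{u}^2 - \lambda\, |u|_2^2$, with associated bilinear form $Q(\cdot,\cdot)$. For $i < k$ we have $Q(\varphi_i,u) = - (\lambda - \lambda_i) \int_\Omega \varphi_i\, u\, d\mu$ and $\sigma_0 \le \lambda - \lambda_i \le \lambda_k$. Together with \eqref{3.1}, this gives
\[
Q(v) \le - \sigma_0\, |v|_2^2, \qquad Q(v,\omega) \le \lambda_k\, \sqrt{A/\kappa}\; |v|_2, \qquad Q(\omega) \le A\, (n + \ell)
\]
for $v \in V$. In particular, $E(v) \le Q(v)/2 \le 0$. On $B$, by \eqref{4.1},
\[
\frac{(v + t \omega)^2}{n} = \frac{\big(nt + (\ell t + v)\big)^2}{n} \ge nt^2 + 2t\, (\ell t + v) \ge (n + 2 \ell)\, t^2 - 2Mt\, |v|_2.
\]
When these bounds are inserted in \eqref{3.2}, the terms containing $n$ cancel, leaving
\[
E(v + t \omega) \le c^\ast - \half \left(\sigma_0\, |v|_2^2 - 2Kt\, |v|_2 + A \ell\, t^2\right).
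\]
The form in parentheses is positive definite in $(|v|_2,t)$ because $\sigma_0 A \ell > A c_0 = K^2$.
\end{proof}

To finish the proof of Theorem \ref{Theorem 1.3}, note that $\omega \notin V$, since otherwise \eqref{4.2} with $v = - t \omega$ and $t$ large would give $E(0) < 0$. Let $X = \set{v + t \omega : v \in V,\, t \ge 0}$. By \eqref{4.2}, $E$ tends to $- \infty$ at infinity in this finite dimensional half-space, and $E < c^\ast$ on $X \setminus \set{0}$. As $E(0) = 0$, it follows that $\max_X E < c^\ast$. By Lemmas \ref{Lemma 3.1} and \ref{Lemma 4.1}, the hypotheses of Proposition \ref{Proposition 2.2} hold for small $\rho$ and large $R$. So there is a \PS{c} sequence with $0 < c < c^\ast$, and Proposition \ref{Proposition 2.1} gives a nontrivial solution of \eqref{1.1}. \qed

\end{document}
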